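\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\us}{\mathbf{u}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ds}{\mathbf{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Feeding back the multi-model mean doubles the forecast horizon:
sharp ensemble laws for reservoir computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations indicate that a multi-model ensemble of reservoir computers forecasts chaos well because the errors of its members cancel along the unstable manifold. They also show that the error of the mean falls more slowly than $1/\sqrt N$ with the ensemble size $N$. We prove the cancellation and find the law that replaces $1/\sqrt N$, for random tanh networks trained by ridge regression on the H\'enon map, in a limit where the input and recurrent weights have a small scale $\sigma$. If one member has forecast error $s$, the arithmetic mean has error $s/\sqrt N+s^2$, and the ensemble that feeds its mean back has error $s/\sqrt N+\sigma s$. Both laws are sharp on the logarithmic scale for almost every initial condition. For large ensembles, feedback therefore doubles the forecast horizon. A single pair of reservoirs with opposite signs achieves the same doubling. The upper bounds on the errors extend to polynomial maps in any dimension. For arbitrary hyperparameters, we show that ridge training on common data leaves a bias which no choice of nonnegative weights removes.
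\end{abstract}

\maketitle

\begin{quotation}
Imperfect models can be averaged at the end of a forecast or after each of its steps. The two procedures agree to first order in the model errors, and so they may look interchangeable. We show that their second-order terms decide how long a chaotic system can be predicted. Averaging at the end leaves the mean of the squared errors, while averaging at each step leaves only the square of the mean error. For reservoir computers that have learned the H\'enon map, we derive the consequences from the training rule and the distribution of the random weights, with no statistical assumption on the model errors.
\end{quotation}

\section{Introduction}

The mean of a multi-model ensemble (MME) is a standard forecast in weather and climate science \cite{Tebaldi}. Convexity explains why its squared error is below the average squared error of the members \cite{Rougier}. It does not tell us how much longer the forecast stays useful.

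Estevez Moya \emph{et al.} \cite{EM} examined this question with reservoir computing (RC), using randomly drawn networks trained on one data set as the members. In their simulations the errors spread to both sides of the truth along the unstable manifold. If these errors were independent with zero mean, $N$ members of error $s$ would have a mean of error
\begin{equation}\label{eq:naive}
s/\sqrt N .
\end{equation}
They observed a slower decrease and ascribed it to heavy tails. They also noticed that curvature eventually carries the mean off the attractor. Finally, they tested a closed-loop ensemble (CLE), in which the mean is fed back at each step, and judged its advantage to be minor on the basis of a linearization. They left a theoretical treatment open.

Several ingredients of such a treatment are known. The spread of an ensemble enters the equation for its mean, as in stochastic dynamic prediction \cite{Epstein,Leith}. Combining models during the run is the idea of supermodeling \cite{Wiegerinck,Schevenhoven}. Averages of calibrated forecasts are underconfident \cite{Satopaa}, and the one-step bias and variance of random-feature ensembles have been calculated \cite{Jacot,Ruben}. In RC, averaging over identical physical reservoirs removes noise \cite{Nakamura}. For a single autonomous reservoir, there are upper bounds on multi-step errors in terms of a measured one-step error \cite{Abbajee}. None of these works determines the forecast horizon of a trained ensemble.

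Here we determine it for the H\'enon map, the main example of Ref.~\onlinecite{EM}, when the reservoir weights have a small scale $\sigma$. A trained member then has a one-step error of order $\sigma$. Its error after $k$ steps is about $s=\sigma e^{\lambda k}$, where $\lambda$ is the positive Lyapunov exponent. We prove that Eq.~\eqref{eq:naive} has to be replaced by
\begin{equation}\label{eq:laws}
\frac{s}{\sqrt N}+s^2\quad\text{(arithmetic mean)},\qquad
\frac{s}{\sqrt N}+\sigma s\quad\text{(CLE)} .
\end{equation}
Neither correction comes from heavy tails. Because the first grows like $e^{2\lambda k}$ and the second like $e^{\lambda k}$, a large CLE has twice the horizon of the arithmetic mean of the same members. We also show that two suitably paired reservoirs do as well as an arbitrarily large CLE.

Section~\ref{sec:rc} sets up the forecasts. Section~\ref{sec:mme} defines the ensembles and proves a bias bound for all hyperparameters. Section~\ref{sec:henon} states the main theorem and computes the errors of trained reservoirs. Section~\ref{sec:why} propagates these errors along the unstable direction, and Sec.~\ref{sec:size} completes the proof. Section~\ref{sec:high} treats higher dimensions, and Sec.~\ref{sec:end} discusses the scope of the results.

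\section{Iterated forecasts with reservoir computers}\label{sec:rc}

\subsection{Networks and training}

We use echo state networks \cite{Jaeger} with $n$ nodes and a scalar input $u_t$,
\begin{equation}\label{eq:esn}
r_t=\tanh(\rho A r_{t-1}+\sigma w u_t+b).
\end{equation}
The link pattern of $A$ is fixed. The entries of $A$ on this pattern and all entries of $w,b\in\mathbb R^n$ are independent and uniform on $[-1,1]$. We call $(A,w,b)$ a \emph{draw}. All probabilities and expectations refer to the draws.

We take the washout to be complete, so that $r_0$ is a function of the input history $\us=(u_0,u_{-1},\dots)$. With $\Phi(\us)=(r_0,1)$, the model predicts $u_1$ by $G(\us)=W\cdot\Phi(\us)$. The training set consists of $T$ histories and their next values $y$. We identify a function of the history with its values on this set, and we write $\langle\cdot,\cdot\rangle_T$ for the average of a product over the set. The readout $W$ minimizes
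\begin{equation}\label{eq:ridge}
\|y-G\|_T^2+\beta|W|^2,\qquad \beta>0 ,
\end{equation}
and $L$ denotes the minimal value.

\subsection{Forecast error and horizon}

Let $x_t$ be the true series and $\xs_t=(x_t,x_{t-1},\dots)$. The forecast starts from $\hat u_t=x_t$ for $t\le0$ and continues by
\begin{equation}\label{eq:iterate}
\hat u_{t+1}=\clip G(\hat u_t,\hat u_{t-1},\dots).
\end{equation}
Here $\clip$ is the projection onto a fixed interval $[-R,R]$ that contains the closure of the data in its interior. It only prevents a member that has lost track of the orbit from producing huge values. For any forecast we set
\[
\err(k)=\max_{t\le k}|\hat u_t-x_t|,\qquad
\tau(\delta)=\min\{k:\err(k)>\delta\},
\]
and call $\tau(\delta)$ its horizon at tolerance $\delta$.

\section{Ensembles of reservoirs and their common bias}\label{sec:mme}

Let $G_1,\dots,G_N$ come from independent draws trained on the same data. A bar denotes the average over the members. We compare a single member with three ensemble forecasts. The first two are those of Ref.~\onlinecite{EM}.

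\textbf{Arithmetic mean:} each member runs Eq.~\eqref{eq:iterate} separately, and the $N$ forecasts are averaged.

\textbf{Closed-loop ensemble:} all reservoirs receive the averaged output. They then share one history, so this is Eq.~\eqref{eq:iterate} for the model $\bar G$.

\textbf{Mirror pair:} the CLE formed by the two draws $(A,w,b)$ and $(-A,-w,b)$, each trained by Eq.~\eqref{eq:ridge}. This applies the idea of antithetic sampling \cite{Hammersley}. Each of the two is distributed like an ordinary member.

The zero-mean hypothesis behind Eq.~\eqref{eq:naive} already fails for one step on the training set. The following elementary bound is a ridge-regression counterpart of the underconfidence of averaged forecasts \cite{Satopaa}.

\begin{proposition}\label{prop:floor}
Let $y\neq0$. For any hyperparameters and any weights $\omega_j\ge0$ with sum one, however they are chosen,
\begin{equation}\label{eq:floor}
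\Big\|y-\sum_j\omega_jG_j\Big\|_T\ \ge\ \frac{\sum_j\omega_jL_j}{\|y\|_T}
\ \ge\ \frac{\sum_j\omega_j\|y-G_j\|_T^2}{\|y\|_T}.
\end{equation}
Moreover, $\Ex\|y-\bar G\|_T^2=B^2+S^2/N$, where $B\ge\Ex L/\|y\|_T>0$ and $S\le\|y\|_T$ do not depend on $N$.
\end{proposition}

\begin{proof}
The normal equations give $\langle G,y-G\rangle_T=\beta|W|^2$. Hence
\begin{equation}\label{eq:identity}
\langle y,y-G\rangle_T=\|y-G\|_T^2+\beta|W|^2=L>0 .
\end{equation}
Averaging this identity and applying the Cauchy--Schwarz inequality gives Eq.~\eqref{eq:floor}. In the same way it bounds $B=\|y-\Ex G\|_T$. Comparison with $W=0$ shows $\|y-G\|_T\le\|y\|_T$, so the variance $S^2$ of $G$ is at most $\|y\|_T^2$. The formula for $\Ex\|y-\bar G\|_T^2$ follows from independence.
\end{proof}

Thus averaging can at best square the relative training error. We shall see that this limit is reached, and that only the CLE turns it into a doubled horizon.

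\section{The H\'enon map}\label{sec:henon}

\subsection{Setting and main result}

The data obey
\begin{equation}\label{eq:henon}
x_{t+1}=H(\xs_t)=h_0+h_1x_t+h_2x_t^2+h_3x_{t-1},\qquad h_2\ne0,\quad 0<|h_3|<1 .
\end{equation}
This includes the classical values $h=(1,0,-1.4,0.3)$ and any affine normalization of the series. Let $F$ be the planar map $(x_t,x_{t-1})\mapsto(x_{t+1},x_t)$. We assume the following.
\begin{enumerate}
\item[(A1)] The initial condition $x=(x_0,x_{-1})$ is typical for an ergodic $F$-invariant probability measure $\mu$ with compact support, no atoms, and largest Lyapunov exponent $\lambda>0$.
\item[(A2)] The training set is fixed and comes from an orbit in the support of $\mu$. The four functions $m=(1,u_0,u_0^2,u_{-1})$ are linearly independent on it.
\item[(A3)] $n\ge21$, and the pattern of $A$ contains seven links with fourteen distinct endpoints.
\item[(A4)] $\rho=\sigma\to0$ and $\beta=\beta_0\sigma^6$, with $\beta_0>0$ fixed.
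\end{enumerate}
No uniform hyperbolicity is required. By Ruelle's inequality, every compactly supported ergodic measure of positive entropy satisfies (A1), and such measures exist at the classical parameters \cite{Zgliczynski}. Under (A4), the features needed for Eq.~\eqref{eq:henon} appear by order $\sigma^2$. The ridge parameter matches the squared size of the next features.

We write $X\doteq Y$ if $\ln(X/Y)/\ln\sigma\to0$ in probability.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). Let $N\to\infty$ with $\ln N/\ln(1/\sigma)\to\nu\in[0,\infty]$. For fixed $\gamma>0$ put
\[
k=\lfloor\gamma\lambda^{-1}\ln(1/\sigma)\rfloor,\qquad s=\sigma^{1-\gamma}\asymp\sigma e^{\lambda k},
\]
and for fixed $0<\theta<1$ put $\delta=\sigma^\theta$. For $\mu$-almost every $x$ the following hold, with limits in probability.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
forecast & $\err(k)\doteq$ & valid for & $\lambda\tau(\delta)/\ln(1/\sigma)\to$\\
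\hline
single member & $s$ & $\gamma<1$ & $1-\theta$\\
arithmetic mean & $s/\sqrt N+s^2$ & $\gamma<1$ & $1-\theta+\frac12\min(\nu,\theta)$\\
CLE & $s/\sqrt N+\sigma s$ & $\gamma<1+\frac12\min(\nu,2)$ & $1-\theta+\frac12\min(\nu,2)$\\
mirror pair & $\sigma s$ & $\gamma<2$ & $2-\theta$\\
\hline
\end{tabular}
\end{center}
In particular, if $\nu\ge2$, the ratio of the horizon of the CLE to that of the arithmetic mean tends to $2$ for every $\theta$. The same ratio for the mirror pair has a limit of at least $2$ for every $\nu$.
\end{theorem}

\subsection{The error of a trained reservoir}

Let $E=G-H$ be the model error. For analytic functions of the history, let $\|f\|$ be the supremum of $|f|$ over complex histories with all $|u_t|\le R+1$. Cauchy's estimate gives
\begin{equation}\label{eq:lip}
|f(\us)-f(\us')|\le C\|f\|\sup_t|u_t-u_t'|
\end{equation}
for histories in $[-R,R]$. The positive constants $C,c$ never depend on the draw, $\sigma$, $N$ or $k$.

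Put $v_i=\tanh b_i$, $D_i=1-v_i^2$ and $D=\operatorname{diag}(D_i)$. Let $V_0$ be the $(n+1)\times4$ matrix with last row $(1,0,0,0)$ and other rows
\begin{equation}\label{eq:V}
\big(v_i,\ D_iw_i,\ -D_iv_iw_i^2,\ D_i(ADw)_i\big).
\end{equation}
Let $\kappa$ be the minimum of $1$ and the smallest singular value of $V_0$.

The polynomial expansion of reservoirs is familiar \cite{Bollt,Mahata}, as is the polynomial limit of flat basis functions \cite{Driscoll}. For ensembles we need a version that is uniform over the draws and that keeps track of parity.

\begin{lemma}\label{lem:exp}
For every draw with $\kappa>0$ there are polynomials $g_1,g_2,\dots$ in the history such that, for $0<\sigma\le\sigma_0$ and $p\ge1$,
\begin{equation}\label{eq:exp}
\|E\|\le C,\qquad \|g_p\|\le C_p\kappa^{-p},\qquad
\Big\|E-\sum_{1\le i<p}\sigma^ig_i\Big\|\le C_p(\sigma/\kappa)^p .
\end{equation}
Here $\sigma_0$ does not depend on the draw, and each $g_i$ lies in a finite-dimensional space that does not depend on it either. The mirror draw has the same $\kappa$ and the coefficients $(-1)^ig_i$.
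\end{lemma}

\begin{proof}
For complex $|\sigma|\le\sigma_0$ and $|u_t|\le R+1$, Eq.~\eqref{eq:esn} is a contraction with factor $O(|\sigma|)$ on state sequences bounded by $2$. So $\Phi$ is analytic in $(\sigma,\us)$ and uniformly bounded. Its Taylor coefficient of order $i$ in $\sigma$ is a polynomial of degree at most $i$ in $u_0,\dots,u_{1-i}$. With componentwise products of vectors,
\[
r_0=v+\sigma D(Av+wu_0)+\sigma^2\big[DAD(Av+wu_{-1})-Dv(Av+wu_0)^2\big]+O(\sigma^3).
\]
Collecting the four monomials in $m$ gives
\begin{equation}\label{eq:Phi}
\Phi=\sigma^2V_\sigma\Sigma_\sigma^{-1}m+\sigma^3\Psi_\sigma,\qquad
\Sigma_\sigma=\operatorname{diag}(\sigma^2,\sigma,1,1),
\end{equation}
where $V_\sigma=V_0+O(\sigma)$ and $\Psi_\sigma$ are analytic and bounded.

Write $W=\sigma^{-2}z$, and define $a\in\mathbb R^4$ by
\begin{equation}\label{eq:constraint}
V_\sigma^\tr z-\sigma\Sigma_\sigma a=\Sigma_\sigma h .
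\end{equation}
Then $E=\sigma(a\cdot m+z\cdot\Psi_\sigma)$. Since $y=H$ on the training set, Eq.~\eqref{eq:ridge} equals $\sigma^2$ times
\begin{equation}\label{eq:Q}
Q_\sigma(a,z)=\|a\cdot m+z\cdot\Psi_\sigma\|_T^2+\beta_0|z|^2 .
\end{equation}
By (A2), the matrix of this quadratic form satisfies $cI\le Q_0\le CI$. It extends analytically, with $Q_\sigma=Q_0+O(\sigma)$.

Let $K=(V_0^\tr V_0)^{1/2}$, so that $\|K^{-1}\|\le1/\kappa$. Multiplying Eq.~\eqref{eq:constraint} by $K^{-1}$ gives a constraint $P_\sigma(a,z)=K^{-1}\Sigma_\sigma h$, where $P_0$ has orthonormal rows and $P_\sigma=P_0+O(|\sigma|/\kappa)$. The constrained minimizer is
\[
(a,z)=Q_\sigma^{-1}P_\sigma^\tr\big(P_\sigma Q_\sigma^{-1}P_\sigma^\tr\big)^{-1}K^{-1}\Sigma_\sigma h .
\]
Both inverses involving $Q_\sigma$ are uniformly bounded on a complex disk $|\sigma|\le c\kappa$. On this disk $E$ is therefore analytic, and $\|E\|\le C|\sigma|/\kappa$. Its Taylor coefficients $g_i$ are linear combinations of $m$ and of finitely many coefficients of $\Psi_\sigma$. Cauchy's estimates give the bound on $g_p$, and they give the remainder bound for $\sigma\le c\kappa/2$.

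For every draw, comparison with $W=0$ gives $|W|\le C\sigma^{-3}$ and $\|G\|_T\le2\|y\|_T$. By Eq.~\eqref{eq:Phi}, $G$ is then a combination of $m$ plus a function of norm at most $C$. By (A2) the coefficients of that combination are bounded. This proves $\|E\|\le C$, which makes the remainder bound trivial for $\sigma>c\kappa/2$.

Finally, the mirror draw at $\sigma$ is the original draw at $-\sigma$, and $\beta$ is even in $\sigma$. Mirroring changes only the sign of the second column of $V_0$.
\end{proof}

A badly conditioned draw may have a large error. The next lemma shows that such draws are rare enough.

\begin{lemma}\label{lem:mom}
$\Ex\kappa^{-3}<\infty$.
\end{lemma}

\begin{proof}
By (A3) there are seven disjoint triples of nodes $(i,j,l)$ for which $A_{ij}$ is a link. For each triple, let $\Delta$ be the minor of $V_0$ on the rows $i,j,l$ and the last row. The entries of $V_0$ are bounded, so $|\Delta|\le C\kappa$. By Eq.~\eqref{eq:V}, $\Delta=A_{ij}Y+Y'$, where neither $Y$ nor $Y'$ involves any of the seven chosen entries of $A$, and
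\[
|Y|=D_iD_j^2D_l\,\big|w_j^2w_l(v_lw_l-v_jw_j)\big| .
\]
The $D_i$ are bounded below and $v_l$ has a bounded density. Integrating first over $v_l$ gives $\Ex|Y|^{-\alpha}\le C\,\Ex|w_jw_l|^{-2\alpha}<\infty$ for $\alpha<1/2$. The seven variables $|Y|$ are independent. Conditioning on everything except the seven entries, we get
\[
\mathbb P(\kappa\le\varepsilon)\le\Ex\prod\min(1,C\varepsilon/|Y|)\le C\varepsilon^{7\alpha}.
\]
Take $\alpha=0.45$, so that $7\alpha>3$.
\end{proof}

The law of the draw is invariant under mirroring. Lemmas~\ref{lem:exp} and \ref{lem:mom} therefore give
\begin{equation}\label{eq:moments}
\Ex g_1=0,\qquad \Ex\|E\|^q\le C\sigma^q\quad(1\le q\le3).
\end{equation}
The zero-mean hypothesis is thus true at first order. By Proposition~\ref{prop:floor}, it must fail at second order.

Along an orbit, every $x_t$ with $t\in\mathbb Z$ is a polynomial in $(x_0,x_{-1})$, because $F$ has a polynomial inverse. We call a polynomial $g$ in the history \emph{nontrivial} if $g(\xs_0)$ is a nonzero polynomial in $(x_0,x_{-1})$.

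\begin{lemma}\label{lem:nonzero}
Almost surely $g_1$ and $g_2$ are nontrivial. So is $\Ex g_2$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:identity}, $-\langle y,E\rangle_T=\sigma^2\min Q_\sigma$, where the minimum is taken under Eq.~\eqref{eq:constraint}. Hence $-\langle y,g_2\rangle_T=\min Q_0$. At $\sigma=0$ the constraint is $V_0^\tr z=(0,0,h_2,h_3)^\tr$, so $z\ne0$ and $\min Q_0>0$. This settles $g_2$ and, on taking expectations, $\Ex g_2$.

Suppose that $g_1=a\cdot m+z\cdot\Psi_0$ is trivial. Then the first term of $Q_0$ and its gradient vanish at the minimizer. So $z$ is the solution of the constraint with least norm,
\[
z=V_0(V_0^\tr V_0)^{-1}(0,0,h_2,h_3)^\tr .
\]
Apart from $m$, the monomials in $\Psi_0$ are $u_0^3$, $u_0u_{-1}$, $u_{-1}^2$ and $u_{-2}$. Eliminating $u_{-2}$ by Eq.~\eqref{eq:henon} produces no $u_0^3$. Since $\tanh'''b_i=-2D_i(1-3v_i^2)$, triviality requires
\[
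\sum_{i\le n}z_iD_i(1-3v_i^2)w_i^3=0 .
\]
The left side is a rational function of $(A,w,v)$. To evaluate it, take one of the triples above, put $A_{ij}=w_j=w_l=1$ and $v_l=1/2$, and set all other entries to zero. Then $V_0$ has rank four, $z_j=2h_2$ and $z_l=-8h_2/3$, and the sum is $3h_2/2\ne0$. A nonzero rational function vanishes with probability zero.
\end{proof}

In particular, $\Ex L$ and the bias $B$ are both of order $\sigma^2$. The bound on $B$ in Proposition~\ref{prop:floor} is therefore attained up to a constant factor.

\section{Why the errors cancel along the unstable direction}\label{sec:why}

Let $d_t=\hat u_t-x_t$, $\ds_t=(d_t,d_{t-1})$ and $J_t=h_1+2h_2x_t$. A forecast with model error $E$ satisfies exactly
\begin{equation}\label{eq:rec}
d_{t+1}=J_td_t+h_3d_{t-1}+h_2d_t^2+E(\hat\us_t)+\chi_t ,
\end{equation}
where $\hat\us_t$ is the forecast history and $\chi_t$ is the correction due to clipping. With $e_1=(1,0)^\tr$, the linear response to $E$ is
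\[
\xi_k[E]=\sum_{0\le t<k}DF^{k-1-t}(F^{t+1}x)\,e_1\,E(\xs_t).
\]

We use Oseledets' theorem \cite{BP} in the following form. At almost every $x$ there are invariant unstable and stable lines, with exponents $\lambda$ and $\ln|h_3|-\lambda<0$, and the angle between them decays at most subexponentially along the orbit. Let $U_k$ be the image under $DF^k$ of a unit unstable vector at $x$. Let $\phi_k$ be the covector that vanishes on the stable line at $F^kx$ and has $\phi_k(U_k)=1$. Then $|U_k|=e^{\lambda k+o(k)}$ and $|\phi_k|=e^{-\lambda k+o(k)}$. Also, for every $\eta>0$,
\begin{equation}\label{eq:osel}
\|DF^{k-t}(F^tx)\|\le Ce^{\lambda(k-t)+\eta k}\qquad(0\le t\le k),
\end{equation}
and the stable part of this matrix has norm at most $Ce^{\eta k}$. From now on, constants may depend on $x$ and $\eta$.

Put $\psi_t=\phi_{t+1}(e_1)$ and define the \emph{unstable amplitude}
\begin{equation}\label{eq:ell}
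\ell_x(E)=\sum_{t\ge0}\psi_tE(\xs_t).
\end{equation}
It is linear in $E$ and satisfies $|\ell_x(E)|\le C\|E\|$.

\begin{lemma}\label{lem:prop}
Fix $\eta>0$ and put $\Gamma_k=e^{(\lambda+\eta)k}$. For all $E$ and $k$,
\begin{align}
|\ds_k|+|\xi_k[E]|&\le C\|E\|\Gamma_k,\label{eq:p1}\\
|\ds_k-\xi_k[E]|&\le C\|E\|^2\Gamma_k^2,\label{eq:p2}\\
|\xi_k[E]-\ell_x(E)U_k|&\le C\|E\|e^{\eta k}.\label{eq:p3}
\end{align}
If $\|E\|\Gamma_k\le c$, no clipping occurs in the first $k$ steps.
\end{lemma}

\begin{proof}
Write $\varepsilon=\|E\|$ and $\eta'=\eta/2$. Equation~\eqref{eq:osel} gives $|\xi_j|\le C_1\varepsilon e^{(\lambda+\eta')j}$.

Suppose that $\varepsilon\Gamma_k\le c$. We show by induction that $|\ds_j|\le2C_1\varepsilon e^{(\lambda+\eta')j}$ for $j\le k$. If this holds before time $j$, the outputs up to time $j$ are within $O(c)$ of the data, so they are not clipped when $c$ is small. By Eq.~\eqref{eq:lip}, the forcing left out of the linear response obeys
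\[
|h_2d_t^2+E(\hat\us_t)-E(\xs_t)|\le C\varepsilon^2e^{2(\lambda+\eta')t}\qquad(t<j).
\]
Propagating it by Eq.~\eqref{eq:osel} and summing gives
\[
|\ds_j-\xi_j|\le C_2\varepsilon^2e^{(2\lambda+3\eta')j}\le C_2c\,\varepsilon e^{(\lambda+\eta')j}.
\]
For $c\le C_1/C_2$ this closes the induction and proves Eqs.~\eqref{eq:p1} and \eqref{eq:p2}. If instead $\varepsilon\Gamma_k>c$, both hold with a larger $C$, because $|\ds_k|\le4R$.

The unstable part of $\xi_k$ is $U_k\sum_{t<k}\psi_tE(\xs_t)$. Extending this sum to infinity changes it by at most $\varepsilon e^{o(k)}$. The stable part is also at most $\varepsilon e^{o(k)}$. This gives Eq.~\eqref{eq:p3}.
\end{proof}

To obtain lower bounds we must rule out that the amplitude vanishes. This needs an argument, since the errors come from a deterministic orbit and could cancel in Eq.~\eqref{eq:ell}. We use the degree growth of H\'enon maps \cite{FM}. The first step below rests on the known fact that these maps have no invariant algebraic curve \cite{BS}, and we include its short proof.

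\begin{lemma}\label{lem:amp}
If $g$ is a nontrivial polynomial, then $\ell_x(g)\ne0$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
Degrees refer to polynomials in $(x_0,x_{-1})$. For $t\ge0$ we have $\deg x_t=\deg J_t=2^t$. Equation~\eqref{eq:henon} expresses $x_i^2$ as an affine function of $x_{i+1},x_i,x_{i-1}$. Each use of it lowers the number of factors in a product. Hence $g(\xs_0)$ is a linear combination of products $\prod_{i\in I}x_i$ over distinct finite sets $I\subset\mathbb Z$.

After a shift by a large time $t$, these products have the degrees $2^t\sum_{i\in I}2^i$. These are distinct, by uniqueness of binary expansions. Thus $g^{(t)}=g(\xs_t)$ satisfies
\begin{equation}\label{eq:deg}
\deg g^{(t)}=q\,2^t\qquad\text{for all large }t,
\end{equation}
with $q\ge0$. We have $q=0$ only for constants. If $q=2$, then $g^{(t)}$ is a fixed nonzero multiple of $x_{t+1}$ plus terms of lower degree.

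\emph{Step 1: algebraic curves have measure zero.} Suppose that an irreducible polynomial $f$ vanishes on a set of positive measure. By recurrence, for infinitely many $t$ the common zeros of $f$ and $f\circ F^t$ have positive measure. They form an infinite set because $\mu$ has no atoms. Since $F$ is a polynomial automorphism, $f\circ F^t$ is irreducible too. By B\'ezout's theorem the two are proportional. This contradicts Eq.~\eqref{eq:deg} applied to $f$.

\emph{Step 2: reduction to an algebraic identity.} The relation $\phi_t=\phi_{t+1}DF(F^tx)$ gives $\phi_t=(\psi_{t-1},h_3\psi_t)$ and
\begin{equation}\label{eq:adj}
\psi_{t-1}=J_t\psi_t+h_3\psi_{t+1}.
\end{equation}
Also, $\ell_{F^tx}(g)$ is a nonzero multiple of $\sum_{i\ge t}\psi_ig^{(i)}$.

Suppose that $\ell_x(g)=0$ on a set of positive measure. By recurrence there are times $t_0<t_1<t_2$, with $t_0$ as large as we wish, at which a positive measure of orbits all visit this set. For those orbits,
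\begin{equation}\label{eq:two}
\sum_{t_0\le t<t_1}\psi_tg^{(t)}=0,\qquad \sum_{t_1\le t<t_2}\psi_tg^{(t)}=0 .
\end{equation}
By Eq.~\eqref{eq:adj}, these are two linear equations with polynomial coefficients for the nonzero pair $(\psi_{t_1-1},\psi_{t_1})$. By Step 1 their determinant vanishes identically. So Eqs.~\eqref{eq:adj} and \eqref{eq:two} have a nonzero solution $\psi$ in rational functions.

\emph{Step 3: no such solution exists.} The degree of a rational function is that of its numerator minus that of its denominator, with $\deg0=-\infty$.

If $\deg\psi_{t_1}\ge\deg\psi_{t_1-1}$, solving Eq.~\eqref{eq:adj} forward gives $\deg\psi_{t+1}=\deg\psi_t+2^t$ for $t\ge t_1$. The terms of the second sum in Eq.~\eqref{eq:two} then have strictly increasing degrees, so that sum is not zero.

Otherwise, solving backward gives $\psi_{t-1}=2h_2x_t\psi_t$ plus terms of lower degree, for $t_0<t<t_1$. The ratio $\psi_{t-1}g^{(t-1)}/(\psi_tg^{(t)})$ then has degree $(2-q)2^{t-1}$. If $q\ne2$, the terms of the first sum have distinct degrees, so it is not zero. If $q=2$, we use that $x_{t+1}=h_2x_t^2$ up to lower degree. The ratio then equals $2$ plus a function of negative degree. The first sum divided by its last term is $1+2+\dots+2^{t_1-t_0-1}$ plus a function of negative degree, which again is not zero.
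\end{proof}

By Lemmas~\ref{lem:nonzero} and \ref{lem:amp} and Fubini's theorem, almost every $x$ has the properties
\begin{equation}\label{eq:good}
\ell_x(g_1)\neq0\ \text{ and }\ \ell_x(g_2)\ne0\ \text{ almost surely},\qquad \ell_x(\Ex g_2)\ne0 .
\end{equation}
We fix such an $x$. For $0<\gamma<1$ and $k$ as in Theorem~\ref{thm:main}, Lemmas~\ref{lem:exp} and \ref{lem:prop} with small $\eta$ show that almost every member has
\begin{equation}\label{eq:align}
\ds_k=\sigma\,\ell_x(g_1)\,U_k+o(\sigma|U_k|).
\end{equation}
Mirroring reverses the sign of $\ell_x(g_1)$. So the errors align with the unstable direction, with independent and symmetrically distributed amplitudes. This proves the picture proposed in Ref.~\onlinecite{EM}.

\section{Error and horizon as functions of the ensemble size}\label{sec:size}

We write $O_P(\varepsilon)$ for a quantity whose ratio to $\varepsilon$ is bounded in probability.

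\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $\eta$ is arbitrarily small, and $\Gamma_k\asymp\sigma^{-\gamma(1+\eta/\lambda)}$.

\emph{One model.} Suppose that $\|E\|=O_P(\varepsilon)$ and $1/|\ell_x(E)|=O_P(1/\varepsilon)$, where $\varepsilon=\sigma^{p+o(1)}$ and $\gamma<p$. Then $|\ell_x(E)U_k|\doteq\sigma^{p-\gamma}$. The remainders in Eqs.~\eqref{eq:p2} and \eqref{eq:p3} have the exponents $2(p-\gamma)$ and $p$, up to $O(\eta)$. Both exceed $p-\gamma$. Together with Eq.~\eqref{eq:p1}, this gives
\begin{equation}\label{eq:one}
|\ds_k|\doteq\err(k)\doteq\varepsilon\sigma^{-\gamma},
\end{equation}
and the same holds with $k-1$ in place of $k$.

A single member has $E=\sigma g_1+O_P(\sigma^2)$. A mirror pair has $E=\sigma^2g_2+O_P(\sigma^3)$. By Eq.~\eqref{eq:good}, we may take $\varepsilon=\sigma$ and $\varepsilon=\sigma^2$, respectively.

\emph{Closed-loop ensemble.} Lemmas~\ref{lem:exp} and \ref{lem:mom} give
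\[
\bar E=\sigma\bar g_1+\sigma^2\bar g_2+O_P(\sigma^3).
\]
The polynomial $g_1$ is centered, has finite variance, and lies in a fixed finite-dimensional space. Hence $\|\bar E\|=O_P(\varepsilon_N)$, where
\[
\varepsilon_N=\sigma/\sqrt N+\sigma^2 .
\]
With $\zeta=1/(1+\sigma\sqrt N)$, the law of large numbers gives
\[
\ell_x(\bar E)/\varepsilon_N=\zeta\,\sqrt N\,\ell_x(\bar g_1)+(1-\zeta)\,\ell_x(\Ex g_2)+o_P(1).
\]
By Eq.~\eqref{eq:good} and the central limit theorem, $\sqrt N\ell_x(\bar g_1)$ tends in law to a nondegenerate Gaussian. Along any subsequence on which $\zeta$ converges, the right side therefore tends to a nondegenerate Gaussian or to a nonzero constant. No such limit has an atom at zero, so $1/|\ell_x(\bar E)|=O_P(1/\varepsilon_N)$. Equation~\eqref{eq:one} now applies, and $\varepsilon_N\sigma^{-\gamma}=s/\sqrt N+\sigma s$.

\emph{Arithmetic mean.} Let $\gamma<1$. Average Eq.~\eqref{eq:p2} over the members. By linearity of $\xi_t$ and Eq.~\eqref{eq:moments},
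\begin{equation}\label{eq:mean}
\max_{t\le k}\big|\bar\ds_t-\xi_t[\bar E]\big|\le C\,\overline{\|E\|^2}\,\Gamma_k^2=O_P(\sigma^2\Gamma_k^2).
\end{equation}
Since $\sigma s\le s^2$, this and Eq.~\eqref{eq:p1} prove the upper bound $s/\sqrt N+s^2$, up to an arbitrarily small power of $\sigma$.

If $\nu/2<1-\gamma$, then $|\xi_k[\bar E]|\doteq s/\sqrt N$ dominates the remainder in Eq.~\eqref{eq:mean}, and the lower bound follows.

If $\nu/2\ge1-\gamma$, we have to show that the term $s^2$ is really present. Averaging Eq.~\eqref{eq:rec} gives
\begin{equation}\label{eq:curv}
\bar d_{t+1}-J_t\bar d_t-h_3\bar d_{t-1}
=h_2\,\overline{d_t^2}+\overline{E(\hat\us_t)}+\bar\chi_t .
\end{equation}
For $t<k$, the left side is at most $C\,\err(k)$ in absolute value. We estimate the three terms on the right.

Fix a small $\eta_1>0$. By Eq.~\eqref{eq:one}, the probability that a given member has $|\ds_{k-1}|^2<s^2\sigma^{\eta_1}$ tends to zero. By Markov's inequality, with probability tending to one this happens for fewer than half of the members. In that event,
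\[
\overline{d_t^2}\ge\tfrac14s^2\sigma^{\eta_1}\qquad\text{for }t=k-1\text{ or }t=k-2 .
\]
Next, Eqs.~\eqref{eq:lip}, \eqref{eq:moments} and \eqref{eq:p1} give
\[
\big|\overline{E(\hat\us_t)}\big|\le\|\bar E\|+C\,\overline{\|E\|^2}\,\Gamma_k=O_P(\varepsilon_N+\sigma^2\Gamma_k).
\]
In the present case this has exponent at least $2-\gamma-O(\eta)$.

Finally, $|\chi_t|\le C$ by Lemma~\ref{lem:exp}, and $\chi_t=0$ unless $\|E\|\Gamma_k>c$. Hence
\[
|\bar\chi_t|\le C\,\overline{\|E\|^3}\,\Gamma_k^3=O_P(\sigma^3\Gamma_k^3),
\]
which has exponent $3-3\gamma-O(\eta)$.

Both $2-\gamma$ and $3-3\gamma$ exceed the exponent $2-2\gamma$ of $s^2$. For small $\eta$ and $\eta_1$, the first term on the right of Eq.~\eqref{eq:curv} therefore dominates. So $\err(k)\ge cs^2\sigma^{\eta_1}$ with probability tending to one, as required.

\emph{Horizons.} The exponents of $\sigma$ in the four error laws are
\[
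1-\gamma,\quad \min(1+\tfrac\nu2-\gamma,\,2-2\gamma),\quad \min(1+\tfrac\nu2,2)-\gamma,\quad 2-\gamma .
\]
Each is strictly decreasing in $\gamma$. It equals $\theta$ at the value listed in the last column of the table, which lies inside the range of validity. Because $\err(k)$ is nondecreasing in $k$, applying the error law on either side of this value gives the limit of the horizon. The last two assertions follow from $2-\theta=2(1-\theta/2)$.
\end{proof}

The proof shows what the linearization in Ref.~\onlinecite{EM} misses. The arithmetic mean and the CLE share the linear term $\xi_k[\bar E]$. Their remainders are governed by $\overline{\|E\|^2}$ and by $\|\bar E\|^2$, respectively. The first is an average of squares and does not decrease with $N$. Consequently the $1/\sqrt N$ law for the arithmetic mean ends at $N\doteq s^{-2}$.

To leading order, the horizons gained over a single member are
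\begin{equation}\label{eq:gain}
\frac{\ln\min(N,1/\delta)}{2\lambda}\quad\text{(arithmetic mean)},\qquad
\frac{\ln\min(N,1/\sigma^2)}{2\lambda}\quad\text{(CLE)} .
\end{equation}
The first gain is capped by the tolerance, however accurate the members are. The second is capped only by their accuracy. The two differ little unless $N$ is far larger than $1/\delta$, which is consistent with the small benefit of feedback reported in Ref.~\onlinecite{EM}.

Negative weights escape Proposition~\ref{prop:floor}, through Richardson extrapolation. Train one draw at the scales $j\sigma$ for $j=1,\dots,p$, with ridge parameters $\beta_0(j\sigma)^6$. Feed back the combination with weights $\omega_j=(-1)^{j-1}\binom pj$. These satisfy $\sum_j\omega_j=1$ and $\sum_j\omega_jj^i=0$ for $1\le i<p$. Lemma~\ref{lem:exp} gives a model error $O_P(\sigma^p)$, and Eq.~\eqref{eq:p1} gives $\lambda\tau(\delta)/\ln(1/\sigma)\ge p-\theta-o_P(1)$.

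\section{Polynomial maps in higher dimensions}\label{sec:high}

Now let $F$ be a polynomial map of $\mathbb R^M$ of degree $d$, not necessarily invertible. An example is the folded towel map studied in Ref.~\onlinecite{EM}, for which $M=d=3$. The input is the full state, $w$ is an $n\times M$ matrix with independent uniform entries, and clipping acts on each component. The mirror of a draw is $((-1)^dA,-w,b)$.

\begin{theorem}\label{thm:high}
Let $\mu$ be a compactly supported ergodic measure of $F$ with largest Lyapunov exponent $\lambda>0$, and let all true histories lie in its support. Suppose that the training inputs lie on no algebraic hypersurface of degree at most $d$. Take $\rho=\sigma^d$ and $\beta=\beta_0\sigma^{2d+2}$. There is $n_0(M,d)$ such that, for $n\ge n_0$ and $\mu$-almost every $x$, the four errors in Theorem~\ref{thm:main} are upper bounds up to a factor $\sigma^{-\eta}$ for every $\eta>0$, with probability tending to one. The four horizons are lower bounds up to $o_P(1)$.
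\end{theorem}

\begin{proof}
Let $m$ list the $\binom{M+d}{d}$ monomials $u_0^\alpha$ with $|\alpha|\le d$. Earlier inputs enter the state only at order $\sigma^{d+1}$. So Eq.~\eqref{eq:Phi} becomes
\[
\Phi=\sigma^dV_\sigma\Sigma_\sigma^{-1}m+\sigma^{d+1}\Psi_\sigma,\qquad
\Sigma_\sigma=\operatorname{diag}(\sigma^{d-|\alpha|}).
\]
For $i\le n$, row $i$ of $V_0$ has the entries $\tanh^{(|\alpha|)}(b_i)\,w_i^\alpha/\alpha!$. With $W=\sigma^{-d}z$, Eqs.~\eqref{eq:constraint} and \eqref{eq:Q} are unchanged for each output component, $h$ now being its vector of coefficients. The proof of Lemma~\ref{lem:exp} applies, with the crude bound $|W|\le C\sigma^{-d-1}$.

The entries of a row are linearly independent polynomials in $(w_i,v_i)$. Hence the determinant $\Delta$ of a square block of these rows is a nonzero polynomial in bounded variables with a bounded density. The sublevel sets of a nonzero polynomial have power-law volume, so $\mathbb P(|\Delta|\le\varepsilon)\le C\varepsilon^{c}$ with $c=c(M,d)>0$. Disjoint blocks are independent, and each has $|\Delta|\le C\kappa$. With more than $3/c$ blocks we obtain Lemma~\ref{lem:mom}, and hence Eq.~\eqref{eq:moments}.

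Equation~\eqref{eq:osel} holds without invertibility. Choose $l$ so large that $\varphi=\ln^+\|DF^l\|$ satisfies $\int\varphi\,d\mu<l(\lambda+\eta)$. Cutting $[t,k)$ into blocks of length $l$ and averaging over the $l$ possible offsets gives
\[
\ln\|DF^{k-t}(F^tx)\|\le C+l^{-1}\sum_{t\le i<k}\varphi(F^ix).
\]
By Birkhoff's theorem, the right side is at most $C+(\lambda+\eta)(k-t)+o(k)$, uniformly in $t$. Since $\eta$ is arbitrary, Eq.~\eqref{eq:osel} follows.

Equations~\eqref{eq:p1} and \eqref{eq:p2} now follow as before, with the Taylor remainder of $F$ in place of $h_2d_t^2$. The upper bounds on the errors in Sec.~\ref{sec:size} used only these two estimates, Lemmas~\ref{lem:exp} and \ref{lem:mom}, and Eq.~\eqref{eq:moments}. They imply the lower bounds on the horizons.
\end{proof}

The matching bounds in Theorem~\ref{thm:main} rely on Lemma~\ref{lem:amp} and on the sign-definite quadratic term in Eq.~\eqref{eq:curv}. We do not claim them for general polynomial maps.

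\section{Discussion and conclusions}\label{sec:end}

We have derived the cancellation of errors in an MME of reservoirs from the symmetry of the random weights, and we have found where it stops. Training on common data leaves a bias of the order of the squared one-step error. If the members run separately, curvature adds a much larger error, of the order of the squared forecast spread. Feeding back the mean removes the second effect and doubles the horizon of a large ensemble. A mirror pair reaches the same horizon with two reservoirs, whereas independent draws need about $\sigma^{-2}$.

The theorems compare ways of combining given members, and they have limits. They concern exact data and the scaling (A4), while the H\'enon simulations of Ref.~\onlinecite{EM} use rounded data and weights of order one. Proposition~\ref{prop:floor} holds there too, but it concerns the training set. We have thus shown that the $1/\sqrt N$ law fails without heavy tails, but not that tails are unimportant in those particular simulations. Our laws describe typical initial conditions on a logarithmic scale, and they do not give constants or averages over trials. The tolerance is an arbitrarily small power of $\sigma$. For a fixed tolerance, the lower bounds on the horizons follow by monotonicity, but we have not proved the upper bounds. Settling that case, and finding out how much of the gain of a mirror pair survives at moderate $\sigma$, are natural next steps.

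\begin{thebibliography}{99}
\bibitem{Tebaldi} C. Tebaldi and R. Knutti, Phil. Trans. R. Soc. A \textbf{365}, 2053 (2007).
\bibitem{Rougier} J. Rougier, ``Ensemble averaging and mean squared error,'' J. Climate \textbf{29}, 8865 (2016).
\bibitem{EM} D. Estevez Moya, F. Martinuzzi, E. Roque dos Santos, E. A. Madrigal Solis, E. Estevez Rams, and H. Kantz, ``Understanding the superiority of multi-model ensemble forecasts through reservoir computing,'' arXiv:2608.20017 (2026).
\bibitem{Epstein} E. S. Epstein, ``Stochastic dynamic prediction,'' Tellus \textbf{21}, 739 (1969).
\bibitem{Leith} C. E. Leith, ``Theoretical skill of Monte Carlo forecasts,'' Mon. Weather Rev. \textbf{102}, 409 (1974).
\bibitem{Wiegerinck} W. Wiegerinck, M. Mirchev, W. Burgers, and F. Selten, ``Supermodeling dynamics and learning mechanisms,'' in \emph{Consensus and Synchronization in Complex Networks}, edited by L. Kocarev (Springer, 2013).
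\bibitem{Schevenhoven} F. Schevenhoven, F. Selten, A. Carrassi, and N. Keenlyside, Earth Syst. Dynam. \textbf{10}, 789 (2019).
\bibitem{Satopaa} V. A. Satop\"a\"a, ``Combining information from multiple forecasters: Inefficiency of central tendency,'' arXiv:1706.06006 (2017).
\bibitem{Jacot} A. Jacot, B. \c{S}im\c{s}ek, F. Spadaro, C. Hongler, and F. Gabriel, ``Implicit regularization of random feature models,'' arXiv:2002.08404 (2020).
\bibitem{Ruben} B. S. Ruben, W. L. Tong, H. T. Chaudhry, and C. Pehlevan, ``No free lunch from random feature ensembles,'' arXiv:2412.05418 (2024).
\bibitem{Nakamura} Y. Nakamura, T. Kubota, Y. Imai, S. Tsunegi, H. Notsu, and K. Nakajima, ``Ensemble reservoir computing for physical systems,'' arXiv:2601.21807 (2026).
\bibitem{Abbajee} T. J. Abbajee, K. D. Anderson, M. Bhamjee, and M. V. Visaya, ``Error bounds and periodic-point approximation in autonomous echo state networks,'' arXiv:2611.35155 (2026).
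\bibitem{Jaeger} H. Jaeger, GMD Report 148 (2001).
\bibitem{Hammersley} J. M. Hammersley and K. W. Morton, Proc. Cambridge Philos. Soc. \textbf{52}, 449 (1956).
\bibitem{Zgliczynski} P. Zgliczy\'nski, Nonlinearity \textbf{10}, 243 (1997).
\bibitem{Bollt} E. Bollt, Chaos \textbf{31}, 013108 (2021).
\bibitem{Mahata} A. Mahata, R. Padhi, and A. Apte, ``Variability of echo state network prediction horizon for partially observed dynamical systems,'' arXiv:2306.10797 (2023).
\bibitem{Driscoll} T. A. Driscoll and B. Fornberg, Comput. Math. Appl. \textbf{43}, 413 (2002).
\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity} (Cambridge University Press, 2007).
\bibitem{FM} S. Friedland and J. Milnor, Ergodic Theory Dynam. Systems \textbf{9}, 67 (1989).
\bibitem{BS} E. Bedford and J. Smillie, Invent. Math. \textbf{103}, 69 (1991).
\end{thebibliography}

\end{document}
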